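\documentclass[a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\ud}{\underline{d}}
\newcommand{\cSigma}{\overline{\Sigma}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
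\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Components and homology of fibers of matrix multiplication]
{All components and the homology of the fibers of the\\
multiplication map of deep linear neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all irreducible components of the variety of tuples of
composable matrices whose product is a fixed matrix, or has rank at most $r$.
If there are $N$ factors and $n$ is the smallest of the dimensions, the
components are indexed by the order ideals of size $n-r$ in an explicit
forest, from which one reads off their equations and codimensions. This solves
a problem raised by Pepin Lehalleur and Rim\'anyi, who computed the
codimension and the number of the top-dimensional components. We also compute
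the whole Borel--Moore homology of these varieties, integrally over $\C$ and
modulo $2$ over $\R$. For the complex zero fiber it is free of total rank
$(2^N-1)^n$. Along the way we show that permuting the dimensions preserves the
homotopy type of the complement of each bounded-rank locus. The known
permutation invariance is the lowest-degree consequence of this fact.
\end{abstract}

\maketitle

\section{Introduction}

A product of several matrices can vanish for many different reasons. In this
paper we list all of them, for matrices of arbitrary sizes, and we compute the
homology of the variety that they form.

\subsection{Mathematical setting}

Let $N\geq1$, let $\ud=(d_0,\ldots,d_N)\in\N^{N+1}$, and let $K$ be a field.
Write $\Rep_{\ud}$ for the space of tuples $A=(A_1,\ldots,A_N)$ with
$A_i\in K^{d_i\times d_{i-1}}$, and put $\mult(A)=A_N\cdots A_1$. Throughout,
\[
n=\min\ud,\qquad 0\leq r\leq n,\qquad m=n-r.
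\]
We study the loci
\[
\cSigma^r_{\ud}=\{A:\rk\mult(A)\leq r\},\qquad
\Sigma^r_{\ud}=\{A:\rk\mult(A)=r\},
\]
and the fibers $\mult^{-1}(B)$ over matrices $B$ of rank $r$.

Pepin Lehalleur and Rim\'anyi \cite[Theorems 5.5, 6.1, 7.10]{PR} found the
codimension $C$ of $\cSigma^r_{\ud}$ and the number $\theta$ of its
top-dimensional components. They also proved that both numbers are symmetric
functions of $\ud$. In their introduction they leave open the description of
the remaining components, and already that of the multiset of their dimensions.

\subsection{The results}

Theorem~\ref{thm:components} solves this problem for all $\ud$ and $r$. We
attach to $\ud$ a forest $\CT_{\ud}$ in which each node $x$ has an integer level
$\ell(x)$. The components of $\cSigma^r_{\ud}$, and those of $\mult^{-1}(B)$,
correspond to the $m$-element sets $I$ of nodes that are closed under taking
parents. The component $Z_I$ of $\cSigma^r_{\ud}$ is cut out by explicit rank
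conditions, and
\[
\codim Z_I=\sum_{x\in I}(\ell(x)-r)-\binom{m+1}{2}.
\]
The same forest serves for all $r$, and it records every inclusion between
components for different ranks.

Theorem~\ref{thm:count} turns this into a formula for the multiset of
codimensions. We deduce the sharp bound on the number of components, the
dimension of the smallest component, and criteria for irreducibility and
equidimensionality (Corollary~\ref{cor:extremes}).

The multiset of codimensions depends on the order of the $d_i$, starting
already in codimension $C+1$. Nevertheless much more than $C$ and $\theta$ is
symmetric. Theorem~\ref{thm:homotopy} says that, over $\R$ and $\C$, the
homotopy type of $\Rep_{\ud}\setminus\cSigma^r_{\ud}$ does not depend on the
order.

Over $\C$, the numbers $C$ and $\theta$ give the degree and the rank of the top
Borel--Moore homology group. Theorem~\ref{thm:homology} computes all the
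Borel--Moore homology groups of $\cSigma^r_{\ud}$ and of $\mult^{-1}(B)$. They
are free abelian, and for a fiber their total rank is
\[
2^{r(N-1)}(2^N-1)^{n-r}.
\]
For the real points we obtain the corresponding result with coefficients in
$\F_2$. We do not determine the integral homology of the real points.

\subsection{Deep linear networks}

Over $\R$, the space $\Rep_{\ud}$ parametrizes linear neural networks with
layer widths $d_0,\ldots,d_N$, and $\mult^{-1}(B)$ is the set of global minima
of the loss $\|\mult(A)-B\|^2$. Theorem~\ref{thm:components} thus lists all
maximal irreducible families of global minima. It also decides, from the ranks
of the partial products, which of these families pass through a given minimum.
For the statistical meaning of the codimension see \cite[Section 8]{PR}.

\subsection{Related works}

Koncki and Rim\'anyi \cite{KR} described the top-dimensional components of
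$\Sigma^0_{\ud}$ for every ordering of $\ud$, and restated the general problem.
Terpai \cite{Te} gave an elementary proof of the symmetry of $C$ and $\theta$,
using the strata on which the ranks of all $A_j\cdots A_1$ are constant. He
indicates how smaller components can be tracked case by case, and notes the
lack of practical formulas. All components were known for $N=2$, where
$\Sigma^0_{\ud}$ is a variety of complexes \cite{DS}, and for square matrices
\cite[Proposition 4.3]{CGZ}. The variety $\Sigma^0_{\ud}$ is also a module
variety of a truncated path algebra of an acyclic quiver. For such algebras,
Huisgen-Zimmermann and Shipman \cite{HS} detect components by radical and socle
layerings. Our Lemma~\ref{lem:maximal} is a criterion of a similar kind; the
forest gives the solutions of that criterion in closed form.

For $N=1$ the loci $\cSigma^r_{\ud}$ are determinantal varieties, whose
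Borel--Moore Betti numbers are due to L\H{o}rincz and Raicu \cite{LR}. For
$N=2$, extremal cohomology groups of related spaces are computed in
\cite{JPSW} in order to bound arithmetic ranks. The retraction in
Section~\ref{sec:perm} is a standard part of Kempf--Ness theory
\cite{KN,Ne,Le}. That theory was applied to linear networks by Lindsey and
Menon \cite{LM}, and the parametrization of balanced tuples that we use appears
for square matrices in \cite{MY}. What we add is the observation that this
parametrization is symmetric in the layers. Finally, the use of fixed points to
show that a stratification is perfect is a classical idea from the theory of
transformation groups \cite{Br}.

\section{Rank patterns and orbits}\label{sec:orbits}

This section collects known facts. In Sections \ref{sec:orbits}--\ref{sec:count}
the field $K$ is algebraically closed. The results there carry over to real
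algebraic sets by \cite[Theorem 3.3]{PR}. Codimensions are taken in
$\Rep_{\ud}$. For $0\leq i\leq j\leq N$ put
\[
A_{ij}=A_j\cdots A_{i+1}\quad(A_{ii}=\mathrm{id}),\qquad
n_{ij}=\min(d_i,\ldots,d_j).
\]
We write $x_+=\max(x,0)$ and $\ud-r=(d_0-r,\ldots,d_N-r)$.

The group $\prod_i\GL_{d_i}$ acts on $\Rep_{\ud}$ by changes of bases. Call an
ordered pair of integer intervals $([a,b],[c,e])$ \emph{linked} if
$a<c\leq b+1\leq e$.

\begin{prop}[{\cite{AD}, \cite[Sections 2--4]{PR}}]\label{prop:known}\
\begin{enumerate}[label=(\alph*)]
\item The orbits correspond bijectively to the multisets of subintervals of
$[0,N]$ that cover each $k$ exactly $d_k$ times. On an orbit, $\rk A_{ij}$ is
the number of intervals containing $[i,j]$.
\item The closure of the orbit of $A$ is
$\{A':\rk A'_{ij}\leq\rk A_{ij}\text{ for all }i<j\}$.
\item The codimension of an orbit is the number of linked pairs among its
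intervals, counted with multiplicity.
\item If $\rk B=r$, then intersecting with $\mult^{-1}(B)$ is a bijection from
the components of $\Sigma^r_{\ud}$ to those of $\mult^{-1}(B)$. It raises
codimensions by $r(d_0+d_N-r)$.
\end{enumerate}
\end{prop}

Part (d) holds because $\Sigma^r_{\ud}$ is a homogeneous bundle over the space
of rank $r$ matrices, and the stabilizer of $B$ in $\GL_{d_0}\times\GL_{d_N}$ is
connected. Since there are finitely many orbits, the components of
$\cSigma^r_{\ud}$ are the closures of its \emph{maximal} orbits, meaning those
that lie in the closure of no other orbit of $\cSigma^r_{\ud}$.

\section{A forest and the irreducible components}\label{sec:components}

\subsection{The forest and the main statement}

\begin{defn}
Let $\ell\in\Z$. A vertex $k\in[0,N]$ is a \emph{wall at level $\ell$} if
$d_k<\ell$. A \emph{node} is a triple $x=(\ell;a,b)$ in which $a<b$ are
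consecutive walls at level $\ell$. In other words,
\[
d_a<\ell,\qquad d_b<\ell,\qquad d_k\geq\ell\quad\text{for }a<k<b.
\]
Its \emph{level} is $\ell(x)=\ell$. There is at most one node
$(\ell-1;a',b')$ with $a'\leq a<b\leq b'$. If it exists it is the \emph{parent}
of $x$, and otherwise $x$ is a \emph{root}. This defines a forest $\CT_{\ud}$,
in which every node has a child.

An \emph{ideal} is a finite set $I$ of nodes that is closed under taking
parents. We put $I_{ij}=\{(\ell;a,b)\in I: i\leq a<b\leq j\}$. If $|I|\leq n$,
we define
\[
Z_I=\{A\in\Rep_{\ud}:\ \rk A_{ij}\leq n_{ij}-|I_{ij}|\ \text{ for all }i<j\}.
\]
\end{defn}

\begin{thm}\label{thm:components}
Let $\ud$ be arbitrary, $0\leq r\leq n$ and $m=n-r$.
\begin{enumerate}[label=(\alph*)]
\item The map $I\mapsto Z_I$ is a bijection from the ideals of size $m$ in
$\CT_{\ud}$ to the irreducible components of $\cSigma^r_{\ud}$, and
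\begin{equation}\label{eq:codim}
\codim Z_I=\sum_{x\in I}(\ell(x)-r)-\binom{m+1}{2}.
\end{equation}
At a general point of $Z_I$ all the defining rank inequalities are equalities.
\item If $\rk B=r$, the irreducible components of $\mult^{-1}(B)$ are the
pairwise distinct sets $Z_I\cap\mult^{-1}(B)$ with $|I|=m$. They have
codimension $\codim Z_I+r(d_0+d_N-r)$.
\item For ideals $I,J$ of size at most $n$, we have $Z_J\subseteq Z_I$ if and
only if $I\subseteq J$.
\end{enumerate}
\end{thm}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.7,yscale=.95,every node/.style={font=\small}]
\node (a) at (1.25,0) {$(4;0,3)$};
\node (b) at (.5,1) {$(5;0,2)$};
\node (c) at (2,1) {$(5;2,3)$};
\node (d) at (0,2) {$(6;0,1)$};
\node (e) at (1,2) {$(6;1,2)$};
\node (f) at (2,2) {$(6;2,3)$};
\draw (a)--(b) (a)--(c) (b)--(d) (b)--(e) (c)--(f);
\node (g) at (4,0) {$(4;0,1)$};
\node (h) at (4,1) {$(5;0,1)$};
\node (i) at (5,1) {$(5;1,2)$};
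\node (j) at (4,2) {$(6;0,1)$};
\node (k) at (5,2) {$(6;1,2)$};
\node (l) at (6,2) {$(6;2,3)$};
\draw (g)--(h) (h)--(j) (i)--(k);
\end{tikzpicture}
\caption{The lowest three levels of $\CT_{(3,5,4,3)}$ and of $\CT_{(3,3,4,5)}$.
Neither forest has further roots or branchings.}\label{fig:forest}
\end{figure}

\begin{example}\label{ex:forest}
The left forest in Figure~\ref{fig:forest} has four ideals of size $3$. The one
with levels $4,5,5$ gives the component
\[
\{\rk A_2A_1\leq2,\ \rk A_3\leq2,\ A_3A_2A_1=0\}
\]
of $\Sigma^0_{(3,5,4,3)}$, of codimension $14-6=8$. The other three components
have codimension $9$. The right forest shows that $\Sigma^0_{(3,3,4,5)}$ has ten
components, of codimensions $8,9,9,9,9,11,11,12,12,15$. So the number of
components of codimension $C+1$ is not symmetric in $\ud$.
\end{example}

\subsection{Level sequences}

We first encode ideals by sequences of integers.

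\begin{defn}
A \emph{level sequence} is a vector $\lambda\in\Z^N$ such that, with
$\lambda_0=\lambda_{N+1}=+\infty$,
\begin{equation}\label{eq:level}
\min(\lambda_k,d_k)=\min(\lambda_{k+1},d_k)\qquad(0\leq k\leq N).
\end{equation}
We denote this common value by $\tau_k$, and we let $I(\lambda)$ be the set of
nodes $(\ell;a,b)$ with $\lambda_b\geq\ell$.
\end{defn}

Think of the indices $0,\ldots,N+1$ of $\lambda$ as \emph{gaps}, with vertex $k$
standing between gap $k$ and gap $k+1$. The walls at level $\ell$ cut the gaps
into \emph{blocks}. A block is \emph{outer} if it contains gap $0$ or gap $N+1$.
The other blocks are the sets $\{a+1,\ldots,b\}$, where $(\ell;a,b)$ is a node.
Condition \eqref{eq:level} says exactly that
\begin{equation}\label{eq:blocks}
\text{for each $\ell$, the set $\{i:\lambda_i\geq\ell\}$ is a union of blocks of
level $\ell$.}
\end{equation}

\begin{lemma}\label{lem:ideals}
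The map $\lambda\mapsto I(\lambda)$ is a bijection from level sequences to
ideals.
\end{lemma}

\begin{proof}
For a finite set $I$ of nodes, let $E_\ell(I)$ be the union of the outer blocks
of level $\ell$ and of the blocks of the level $\ell$ nodes of $I$. This is the
set of all gaps if $\ell\leq n$, and it is $\{0,N+1\}$ if $\ell$ is large.

Each block of level $\ell$ lies in one block of level $\ell-1$. The latter is
outer if the former is outer or is the block of a root. Otherwise it is the
block of the parent. Hence $I$ is an ideal if and only if
$E_\ell(I)\subseteq E_{\ell-1}(I)$ for all $\ell$. This holds if and only if
there is a $\lambda\in\Z^N$, necessarily unique, with
$E_\ell(I)=\{i:\lambda_i\geq\ell\}$ for all $\ell$. By \eqref{eq:blocks}, these
equalities say that $\lambda$ is a level sequence and $I=I(\lambda)$. Finally,
$I(\lambda)$ is always finite, since its levels lie between $n$ and
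$\max(\lambda_1,\ldots,\lambda_N)$.
\end{proof}

\begin{lemma}\label{lem:counting}
Let $\lambda$ be a level sequence, $I=I(\lambda)$, and $0\leq i\leq j\leq N$.
\begin{enumerate}[label=(\alph*)]
\item There is a bijection, preserving $\ell$, from
$X_{ij}=\{(\ell,k): i<k\leq j,\ d_k<\ell\leq\lambda_k\}$ to the disjoint union
$I_{ij}\sqcup\{\ell:n_{ij}<\ell\leq\tau_i\}$. In particular,
\begin{equation}\label{eq:counting}
\sum_{k=i+1}^j(\lambda_k-d_k)_+=|I_{ij}|+(\tau_i-n_{ij})_+.
\end{equation}
\item We have $\min_{i\leq k\leq j}(d_k-\tau_k)=(n_{ij}-\tau_i)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(\ell,k)\in X_{ij}$, then $k$ is a wall at level $\ell$. Suppose that
$[i,k-1]$ contains a wall at this level, and let $a$ be the last one. Then
$(\ell;a,k)\in I_{ij}$, and each element of $I_{ij}$ arises exactly once in this
way.

In the remaining pairs, $k$ is the first wall in $[i,j]$ and $k>i$. For given
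$\ell$, such a $k$ exists if and only if $n_{ij}<\ell\leq d_i$. The gaps $i$ and
$k$ then lie in one block, so $\ell\leq\lambda_k$ is equivalent to
$\ell\leq\lambda_i$. Thus these pairs correspond to the $\ell$ with
$n_{ij}<\ell\leq\min(d_i,\lambda_i)=\tau_i$.

(b) At every level $\ell\leq n_{ij}$ the gaps $i,\ldots,j$ lie in one block. If
$\tau_i\geq n_{ij}$, then \eqref{eq:blocks} gives $\lambda_k\geq n_{ij}$ for all
$k\in[i,j]$. So $\tau_k=d_k$ at a vertex $k\in[i,j]$ with $d_k=n_{ij}$, and the
minimum is $0$. If $\tau_i<n_{ij}$, then $\lambda_i=\tau_i$. Applying
\eqref{eq:blocks} at the levels $\tau_i$ and $\tau_i+1$ gives
$\lambda_k=\tau_i$, hence $\tau_k=\tau_i$, for all $k\in[i,j]$. The minimum is
then $n_{ij}-\tau_i$.
\end{proof}

\begin{lemma}\label{lem:inclusion}
If $I,J$ are ideals and $|I_{ij}|\leq|J_{ij}|$ for all $i<j$, then
$I\subseteq J$.
\end{lemma}

\begin{proof}
Suppose $x=(\ell;a,b)\in I\setminus J$, and let $y=(\ell';a',b')$ be a node with
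$a\leq a'<b'\leq b$. If $\ell'\geq\ell$, then $y$ is $x$ or a descendant of $x$,
because $a$ and $b$ are walls at all levels from $\ell$ on. So $y\notin J$. If
$\ell'<\ell$, then no vertex strictly between $a$ and $b$ is a wall at level
$\ell'$. So $y=(\ell';a,b)$ is an ancestor of $x$, and $y\in I$. Hence
$J_{ab}\subseteq I_{ab}\setminus\{x\}$, a contradiction.
\end{proof}

\subsection{Profiles}

\begin{defn}
A \emph{profile} is a pair of integer sequences
\[
d_0=u_0\geq u_1\geq\cdots\geq u_N=0,\qquad 0=v_0\leq v_1\leq\cdots\leq v_N=d_N
\]
such that $h_k:=d_k-u_k-v_k\geq0$ for all $k$. Note that $h_0=h_N=0$. The
profile is \emph{saturated} if $h_k>0$ implies $u_{k-1}=u_k$ and $v_k=v_{k+1}$.
\end{defn}

To a profile we attach the orbit $\CO(u,v)\subseteq\Sigma^0_{\ud}$ with the
following intervals. For $1\leq k\leq N$ take $u_{k-1}-u_k$ copies of $[0,k-1]$
and $v_k-v_{k-1}$ copies of $[k,N]$. For each $s\geq1$ take the maximal
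intervals in $\{k:h_k\geq s\}$. On this orbit,
\begin{equation}\label{eq:ranks}
\rk A_{ij}=u_j+v_i+\min_{i\leq k\leq j}h_k.
\end{equation}

\begin{lemma}\label{lem:maximal}
Every maximal orbit of $\Sigma^0_{\ud}$ equals $\CO(u,v)$ for a saturated
profile, and it has codimension $\sum_{k=1}^N(u_{k-1}-u_k)v_k$.
\end{lemma}

\begin{proof}
Let $A$ lie in a maximal orbit, and put $u_k=\rk A_{0k}$ and $v_k=\rk A_{kN}$.
The interval $[0,N]$ does not occur. Call an interval \emph{inner} if it contains
neither $0$ nor $N$. Then $(u,v)$ is a profile, and $h_k$ is the number of inner
intervals containing $k$. The rank of $A_{ij}$ is $u_j+v_i$ plus the number of
inner intervals containing $[i,j]$, so it is at most the right side of
\eqref{eq:ranks}. By maximality, $A\in\CO(u,v)$.

Suppose that a linked pair $([a,b],[c,e])$ occurs. Replace it by $[a,e]$ and
$[c,b]$, omitting the latter if $c=b+1$. This preserves $\ud$, lowers no rank,
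and raises $\rk A_{ae}$. The new orbit lies in $\Sigma^0_{\ud}$ unless
$[a,e]=[0,N]$. By maximality, every linked pair that occurs is therefore of the
form $([0,k-1],[l,N])$ with $1\leq l\leq k\leq N$. Counting these pairs gives
the codimension.

If $h_k>0$, choose an inner interval $[a,b]$ containing $k$. Both
$([0,k-1],[a,b])$ and $([a,b],[k+1,N])$ are linked, and neither has the
permitted form. So $[0,k-1]$ and $[k+1,N]$ do not occur, and the profile is
saturated.
\end{proof}

\begin{lemma}\label{lem:profiles}
The formula $\lambda_k=u_{k-1}+v_k$ defines a bijection from saturated profiles
to level sequences with $|I(\lambda)|=n$. Under this bijection,
\begin{equation}\label{eq:dictionary}
\tau_k=u_k+v_k,\qquad u_{k-1}-u_k=(\lambda_k-d_k)_+.
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau_0=d_0$, equation \eqref{eq:counting} shows that every level sequence
satisfies
\begin{equation}\label{eq:total}
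\sum_{k=1}^N(\lambda_k-d_k)_+=|I(\lambda)|+d_0-n.
\end{equation}

Let $(u,v)$ be saturated. The numbers $\lambda_k$, $\lambda_{k+1}$ and $d_k$ are
all at least $u_k+v_k$. If $h_k=0$, then $d_k=u_k+v_k$. If $h_k>0$, then
$\lambda_k=\lambda_{k+1}=u_k+v_k$. In both cases \eqref{eq:level} holds with
$\tau_k=u_k+v_k$. Consequently
$u_{k-1}-u_k=\lambda_k-\tau_k=(\lambda_k-d_k)_+$. These differences add up to
$d_0$, so $|I(\lambda)|=n$ by \eqref{eq:total}. The map is injective by
\eqref{eq:dictionary}.

Conversely, let $\lambda$ be a level sequence with $|I(\lambda)|=n$. Put
$u_k=\sum_{l=k+1}^N(\lambda_l-d_l)_+$ and $v_k=\tau_k-u_k$. Then $u$ is weakly
decreasing, $u_N=0$, and $u_0=d_0$ by \eqref{eq:total}. Hence $v_0=0$ and
$v_N=d_N$. Moreover,
\[
u_{k-1}+v_k=\tau_k+(\lambda_k-d_k)_+=\lambda_k,\qquad
v_k-v_{k-1}=\lambda_k-\tau_{k-1}=(\lambda_k-d_{k-1})_+\geq0,
\]
and $h_k=d_k-\tau_k\geq0$. If $h_k>0$, then $\lambda_k=\lambda_{k+1}<d_k$, so
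$u_{k-1}=u_k$ and $v_{k+1}=v_k$. Thus $(u,v)$ is a saturated profile mapping to
$\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:components}}

We first prove (a) for $r=0$. By Lemmas \ref{lem:ideals} and \ref{lem:profiles},
saturated profiles correspond to ideals $I$ of size $n$. Write $\CO_I$ for the
associated orbit. By \eqref{eq:ranks}, \eqref{eq:dictionary} and
Lemma~\ref{lem:counting}, its ranks are
\begin{align*}
\rk A_{ij}&=\tau_i-(u_i-u_j)+\min_{i\leq k\leq j}h_k\\
&=\tau_i-|I_{ij}|-(\tau_i-n_{ij})_++(n_{ij}-\tau_i)_+=n_{ij}-|I_{ij}|.
\end{align*}
So $\overline{\CO_I}=Z_I$. By Lemma~\ref{lem:maximal} these irreducible sets
cover $\Sigma^0_{\ud}$. By Lemma~\ref{lem:inclusion}, an inclusion
$Z_J\subseteq Z_I$ forces $I\subseteq J$, and hence $I=J$. So the $Z_I$ are
exactly the components, and every $\CO_I$ is maximal.

To find the codimension, we add up $\ell$ over the pairs $(\ell,k)\in X_{0N}$ in
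two ways. For fixed $k$, equation \eqref{eq:dictionary} shows that the values of
$\ell$ are the numbers $v_k+y$ with $u_k<y\leq u_{k-1}$. By
Lemma~\ref{lem:maximal}, the sum is therefore $\codim Z_I+\binom{d_0+1}{2}$. By
Lemma~\ref{lem:counting}(a), it is also
$\sum_{x\in I}\ell(x)+\binom{d_0+1}{2}-\binom{n+1}{2}$. This proves
\eqref{eq:codim} for $r=0$.

Now let $r$ be arbitrary. Adding $r$ copies of $[0,N]$ is a bijection from the
orbits of $\Sigma^0_{\ud-r}$ to those of $\Sigma^r_{\ud}$. It adds $r$ to all
ranks. It preserves codimensions, since $[0,N]$ belongs to no linked pair.
Raising all levels by $r$ identifies $\CT_{\ud-r}$ with $\CT_{\ud}$. Hence the
$Z_I$ with $|I|=m$ are the components of the closure of $\Sigma^r_{\ud}$, and
they have the stated codimensions and generic ranks. A tuple whose product has
rank $r'<r$ lies in some $Z_J$ with $|J|=n-r'$. Removing nodes of highest level
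from $J$ gives an ideal $I$ of size $m$, and $Z_J\subseteq Z_I$. So the closure
of $\Sigma^r_{\ud}$ is $\cSigma^r_{\ud}$, and (a) follows.

Part (b) follows from Proposition~\ref{prop:known}(d). In (c), one implication
is immediate from the definition of $Z_I$. The other follows from the generic
ranks and Lemma~\ref{lem:inclusion}. \qed

\section{Explicit formulas for the codimensions of components}\label{sec:count}

Let $M_{\ud}(q)=\sum_Zq^{\codim Z}$, the sum being over all components of
$\Sigma^0_{\ud}$. By Theorem~\ref{thm:components}, the analogous polynomials for
$\cSigma^r_{\ud}$ and $\mult^{-1}(B)$ are $M_{\ud-r}(q)$ and
$q^{r(d_0+d_N-r)}M_{\ud-r}(q)$. It is therefore enough to consider $r=0$.

Fix a vertex $k_0$ with $d_{k_0}=n$. For $k\neq k_0$, walk from $k$ in the
direction away from $k_0$. Let $k^+$ be the first vertex met with $d_{k^+}<d_k$,
if there is one.

\begin{thm}\label{thm:count}
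We have
\[
M_{\ud}(q)=\sum_e q^{\,\sum_kd_ke_k-\sum_{k<l}e_ke_l}.
\]
The sum runs over the vectors $e=(e_k)_{k\neq k_0}\in\N^N$ with $\sum_ke_k=n$
such that
\begin{equation}\label{eq:implications}
e_k>0\ \Longrightarrow\ d_{k^+}+e_{k^+}\geq d_k
\qquad\text{whenever $k^+$ exists.}
\end{equation}
\end{thm}

Without \eqref{eq:implications}, the vectors $e$ are the rising vectors of
\cite{KR}. Up to relabeling, the exponent is the function minimized in the
quadratic integer program of \cite[Theorem 6.1]{PR}. So \eqref{eq:implications}
selects the feasible points of that program which index components.

\begin{proof}
The vertex $k_0$ is a wall at every level that has a node, so no node has
$a<k_0<b$. Label a node by the one of $a,b$ that is farther from $k_0$. For
$k\neq k_0$ and $\ell>d_k$ there is exactly one node $x_{k,\ell}$ of level $\ell$
with label $k$, and these are all the nodes.

If $\ell>d_k+1$, the parent of $x_{k,\ell}$ is $x_{k,\ell-1}$. At level $d_k$
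the vertex $k$ is not a wall, and the first wall beyond it is $k^+$. So
$x_{k,d_k+1}$ has parent $x_{k^+,d_k}$ if $k^+$ exists, and it is a root
otherwise. The ideals are therefore the sets
$\{x_{k,\ell}:d_k<\ell\leq d_k+e_k\}$ with $e$ satisfying
\eqref{eq:implications}. Finally, \eqref{eq:codim} becomes
\[
\sum_k\left(d_ke_k+\binom{e_k+1}{2}\right)-\binom{n+1}{2}
=\sum_kd_ke_k-\sum_{k<l}e_ke_l.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:greedy}
The levels of the nodes form the multiset $\{d_k+j:k\neq k_0,\ j\geq1\}$, which
does not depend on the order of $\ud$. List it as $\ell_1\leq\ell_2\leq\cdots$.
Any $s$ nodes with levels $\ell_1,\ldots,\ell_s$ form an ideal, because a parent
has lower level than its child. Hence
$C=\ell_1+\cdots+\ell_n-\binom{n+1}{2}$, and $\theta$ is the binomial
coefficient counting the choices at level $\ell_n$. This recovers the values of
$C$ and $\theta$ in \cite{PR}, together with their symmetry.
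\end{remark}

\begin{remark}
One can compute $M_{\ud}$ without listing the components. Define power series by
$F_x=1+zq^{\ell(x)}\prod_yF_y$, where $y$ runs over the children of $x$. Then
$q^{\binom{n+1}{2}}M_{\ud}(q)$ is the coefficient of $z^n$ in the product of the
$F_x$ over all roots. Only nodes with fewer than $n$ proper ancestors
contribute, and there are at most $nN$ of them.
\end{remark}

\begin{cor}\label{cor:extremes}
Assume $n\geq1$.
\begin{enumerate}[label=(\alph*)]
\item The variety $\Sigma^0_{\ud}$ has at most $\binom{n+N-1}{n}$ components.
Equality holds if and only if $d_0\geq\cdots\geq d_{k_0}\leq\cdots\leq d_N$.
Such orderings of $\ud$ maximize every coefficient of $M_{\ud}$.
\item The largest codimension of a component is $n\max(d_0,d_N)$.
\item $\Sigma^0_{\ud}$ is irreducible if and only if $d_i\geq d_0+d_N$ for all
$0<i<N$.
\item If $n\geq2$, then $\Sigma^0_{\ud}$ is equidimensional if and only if
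$d_i\geq d_0+d_N-1$ for all $0<i<N$. If $n=1$, it is equidimensional if and only
if $\max(d_0,d_N)=\min_{k\neq k_0}d_k$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The stated inequalities hold if and only if no $k^+$ exists, and then
\eqref{eq:implications} is empty. If some $k^+$ exists, the vector with $e_k=n$
violates \eqref{eq:implications}. The sum over all $e$, without
\eqref{eq:implications}, is independent of the order of $\ud$.

(b) Put $L=\max(d_0,d_N)$. Both $0$ and $N$ are walls at levels above $L$, so
every root has level at most $L+1$. Hence the $s$-th lowest level in any ideal
is at most $L+s$, and \eqref{eq:codim} is at most $nL$. The node of level $L+1$
next to an end vertex of dimension $L$ is a root. A chain starting at this root
has levels $L+1,L+2,\ldots$, so the bound is attained.

(c), (d) Put $L'=\min_{0<i<N}d_i$, with $L'=\infty$ if $N=1$. For $s\geq1$,
there is exactly one node of level $L+s$ if and only if $L'\geq L+s$. In that
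case the nodes of level at most $L+s$ form the chain
$(L+1;0,N),\ldots,(L+s;0,N)$, and all other nodes descend from its last member.

So if $L'\geq L+n$, there is only one ideal of size $n$. Conversely, suppose
there is only one. It has levels $L+1,\ldots,L+n$ by the proof of (b), and it is
the only choice of $n$ lowest nodes by Remark~\ref{rem:greedy}. Thus level $L+n$
has a single node.

Now let $n\geq2$. If $L'\geq L+n-1$, every ideal of size $n$ has levels
$L+1,\ldots,L+n$, so all codimensions agree. Conversely, suppose that $C=nL$.
Since $\ell_s\leq L+s$, we get $\ell_s=L+s$ for all $s\leq n$. Thus level
$L+n-1$ has a single node.

The inequalities just obtained, as well as those in the statement, imply
$L'>L$. Then $n=\min(d_0,d_N)$ and $L+n=d_0+d_N$, so the two forms are
equivalent. Finally, if $n=1$ then $C=\min_{k\neq k_0}d_k$, and we compare this
with (b).
\end{proof}

\section{Permutation invariance of the homotopy type}\label{sec:perm}

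From now on $K$ is $\R$ or $\C$, with the Euclidean topology. We write $^*$ for
the conjugate transpose and use the Frobenius norm.

\begin{thm}\label{thm:homotopy}
If $\ud'$ is a permutation of $\ud$, then $\Rep_{\ud}\setminus\cSigma^r_{\ud}$
and $\Rep_{\ud'}\setminus\cSigma^r_{\ud'}$ are homotopy equivalent.
\end{thm}

Put $\mu_i=A_iA_i^*-A_{i+1}^*A_{i+1}$ for $0<i<N$, and $\mu_0=\mu_N=0$. Let
$\Bal_{\ud}$ be the set of \emph{balanced} tuples, that is, those with all
$\mu_i=0$. The next lemma is a case of the retraction studied in \cite{Ne,Le}.
We include the short proof, which works over both fields.

\begin{lemma}\label{lem:retract}
There is a deformation retraction of $\Rep_{\ud}$ onto $\Bal_{\ud}$ along which
$\mult$ is constant.
\end{lemma}

\begin{proof}
The negative gradient flow of $f=\sum_i\|\mu_i\|^2$ is
\[
\frac{dA_i}{ds}=-4(\mu_iA_i-A_i\mu_{i-1}).
\]
The derivative of $A_N\cdots A_1$ along the flow telescopes to zero. As $f$ is
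homogeneous of degree $4$, we have $\langle\nabla f,A\rangle=4f$. So the critical
points of $f$ are its zeros, and $\frac{d}{ds}\|A\|^2=-8f$. Therefore the flow
exists for all $s\geq0$ and preserves balls centered at $0$. Since $f$ decreases
along the flow, we also get $f(A(s))\leq\|A(0)\|^2/(8s)$.

On a closed ball, the {\L}ojasiewicz gradient inequality and compactness give
$c>0$ and $0<\alpha<1$ with $\|\nabla f\|\geq cf^\alpha$. On a nonconstant
trajectory, this gives $-\frac{d}{ds}f^{1-\alpha}\geq c(1-\alpha)\|\nabla f\|$.
So the length of the trajectory after time $s$ is at most
$f(A(s))^{1-\alpha}/(c(1-\alpha))$, which tends to $0$ uniformly on the ball.
The flow thus extends continuously to $s=\infty$, with limit in $\Bal_{\ud}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Let $E_{\ud}$ be the space of tuples $(S,U_0,\ldots,U_N)$ in which
$S=\diag(s_1,\ldots,s_n)$ with $s_1\geq\cdots\geq s_n\geq0$, and each
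$U_i\in K^{d_i\times n}$ has orthonormal columns. The formula
$A_i=U_iSU_{i-1}^*$ defines a proper map $E_{\ud}\to\Bal_{\ud}$. Here
$\mult(A)=U_NS^NU_0^*$, so $\rk\mult(A)=\rk S$.

This map is onto. Given a balanced $A$, take a reduced singular value
decomposition $A_1=\bar U_1\bar S\bar U_0^*$, with $\bar S$ positive definite.
Its size is at most $n$, because balancedness forces all $A_i$ to have the same
rank. Suppose $A_i=\bar U_i\bar S\bar U_{i-1}^*$. Then
$A_{i+1}^*A_{i+1}=\bar U_i\bar S^2\bar U_i^*$. So
$\bar U_{i+1}:=A_{i+1}\bar U_i\bar S^{-1}$ has orthonormal columns, and $A_{i+1}$
vanishes on the orthogonal complement of the columns of $\bar U_i$. Hence
$A_{i+1}=\bar U_{i+1}\bar S\bar U_i^*$. Now pad $\bar S$ with zeros and complete
each $\bar U_i$ to $n$ orthonormal columns.

The tuple $A$ determines $S$. Through $A_1^*A_1$, it determines $\bar U_0$ up to
right multiplication by a unitary matrix $W$ commuting with $\bar S$. The other
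$\bar U_i$ are then determined by the recursion. So two points of $E_{\ud}$ have
the same image if and only if they have the same $S$ and the first $\rk S$
columns of all the $U_i$ differ by one common such $W$.

A proper surjection onto $\Bal_{\ud}$ is a quotient map, and the equivalence
relation just described treats all indices $i$ alike. Permuting the $U_i$
therefore induces a homeomorphism $\Bal_{\ud}\to\Bal_{\ud'}$ that preserves the
rank of the product. By Lemma~\ref{lem:retract}, each of the two complements
deformation retracts onto the set of its balanced points.
\end{proof}

\section{Poincar\'e polynomials}\label{sec:homology}

\subsection{Words and the main statement}

Let $\beta=\dim_\R K$ and $D=\dim_\R\Rep_{\ud}$. Homology has coefficients in an
arbitrary field if $K=\C$, and in $\F_2$ if $K=\R$. For a locally closed
semialgebraic set $X\subseteq\Rep_{\ud}$, put
\[
P_X(t)=\sum_j\dim H^{\BM}_{D-j}(X)\,t^j,\qquad b(X)=P_X(1).
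\]
If $X$ is closed and $X\neq\Rep_{\ud}$, Alexander duality gives
\begin{equation}\label{eq:alexander}
H^{\BM}_{D-j}(X)\cong\widetilde H^{j-1}(\Rep_{\ud}\setminus X).
\end{equation}
Over $\C$, the lowest term of $P_{\cSigma^r_{\ud}}(t)$ is $\theta t^{2C}$.

Let $\St(s,d)$ be the manifold of linearly independent $s$-tuples in $K^d$. With
our coefficients, its ordinary Poincar\'e polynomial is \cite[Ch.~IV]{SE}
\[
V_{s,d}(t)=\prod_{j=0}^{s-1}\bigl(1+t^{\beta(d-j)-1}\bigr).
\]

\begin{defn}
Let $\CW_r$ be the set of words $w$ of length at most $n$ in the alphabet
$\{1,\ldots,N+1\}$ that have exactly $m$ letters $\leq N$ and do not end in
$N+1$. Thus $\CW_n$ consists of the empty word. Put
\[
\rho_i(w)=\#\{c:w_c>i\},\qquad \inv(w)=\#\{(c',c):c'<c,\ w_{c'}>w_c\}.
\]
Fix a permutation $\ud'$ of $\ud$ with $d'_0=n$, and put
$\gamma(w)=\sum_{c:\,w_c\leq N}d'_{w_c}-\inv(w)$.
\end{defn}

\begin{thm}\label{thm:homology}
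Let $\ud$ be arbitrary and $q=t^\beta$. In terms of Gaussian binomial
coefficients,
\begin{align}
P_{\cSigma^r_{\ud}}(t)
&=\sum_{w\in\CW_r}t^{\beta\gamma(w)}\prod_{i=1}^NV_{\rho_i(w),d'_i}(t)
\label{eq:words}\\
&=(-t)^m\left(1+\sum_{s=r+1}^n(-1)^{s-r}q^{\binom{s-r}{2}}\qb{s-1}{r}\qb{n}{s}
\prod_{i=1}^NV_{s,d'_i}(t)\right).\label{eq:closed}
\end{align}
If $\rk B=r$, then
\begin{equation}\label{eq:fiber}
P_{\mult^{-1}(B)}(t)=t^{\beta r(d_0+d_N-r)}\,P_{\Sigma^0_{\ud-r}}(t)
\prod_{i=1}^{N-1}V_{r,d_i}(t),
\end{equation}
and $b(\mult^{-1}(B))=2^{r(N-1)}(2^N-1)^m$. For $K=\C$, the integral
Borel--Moore homology groups of $\cSigma^r_{\ud}$ and of $\mult^{-1}(B)$ are
free.
\end{thm}

\begin{example}
For $K=\C$, $\ud=(2,2,2)$ and $r=0$, the words $21,11,12,22$ contribute
\[
t^6(1+t^3)+t^8+t^8(1+t^3)+t^8(1+t^3)(1+t)=t^6+3t^8+2t^9+2t^{11}+t^{12}.
\]
The first term says that $C=3$ and $\theta=1$. The total rank is $(2^2-1)^2=9$.
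\end{example}

We will bound the Betti numbers from above by a stratification, and from below
by fixed points. The two bounds turn out to agree.

\subsection{The stratification}

In this subsection and the next we assume $\ud=\ud'$, so that $d_0=n$. Let
$\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $K^{d_0}$. Let
$w_c(A)$ be the least $i\in[1,N]$ such that $A_{0i}\varepsilon_c$ lies in the
span of the vectors $A_{0i}\varepsilon_{c'}$ with $c'<c$. Put $w_c(A)=N+1$ if
there is no such $i$. A linear dependence persists when $i$ increases, so
\begin{equation}\label{eq:columns}
\#\{c'\leq c:w_{c'}(A)>i\}\ \text{ is the rank of the first $c$ columns of
$A_{0i}$.}
\end{equation}
For $w\in\CW_r$, let $S_w$ be the set of $A$ for which the word
$w_1(A)\cdots w_n(A)$ begins with $w$.

\begin{lemma}\label{lem:strata}
The sets $S_w$, $w\in\CW_r$, partition $\cSigma^r_{\ud}$. The union of any
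lexicographic initial segment of them is closed. Each $S_w$ is an affine space
bundle over $K^{\inv(w)}\times\prod_{i=1}^N\St(\rho_i(w),d_i)$, and it has
codimension $\gamma(w)$ over $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:columns}, a tuple lies in $\cSigma^r_{\ud}$ if and only if its word
has at least $m$ letters $\leq N$. Cutting the word after the $m$-th such letter
gives the partition.

Ranks cannot drop in a small neighborhood of a tuple $A$. So if $A'$ is near $A$
and their words first differ in position $c$, then $w_c(A')>w_c(A)$ by
\eqref{eq:columns}. No word in $\CW_r$ is a prefix of another, so this proves
the claim about closedness.

Fix $w$, and consider arrays of vectors $y_{c,i}\in K^{d_i}$, where $c$ is a
position in $w$ and $1\leq i\leq\min(w_c,N)$. Let $Y_w$ be the space of arrays
such that, for each $i$,
\begin{itemize}
\item the $y_{c,i}$ with $w_c>i$ are linearly independent;
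\item each $y_{c,i}$ with $w_c=i$ is a linear combination of the $y_{c',i}$ with
$c'<c$ and $w_{c'}>i$.
\end{itemize}
Recording the coefficients of these combinations identifies $Y_w$ with the base
in the statement. By \eqref{eq:columns} and induction on $c$, we have $A\in S_w$
if and only if the array $(A_{0i}\varepsilon_c)$ lies in $Y_w$.

Put $y_{c,0}=\varepsilon_c$. The fiber of $S_w\to Y_w$ over $y$ is given by the
equations $A_iy_{c,i-1}=y_{c,i}$ for $w_c\geq i$. These prescribe $A_i$ on
$\rho_{i-1}(w)$ independent vectors. So the map is an affine space bundle, and
the codimension of $S_w$ is
\[
\sum_{i=1}^Nd_i\rho_{i-1}(w)-\dim Y_w
=\sum_{i=1}^Nd_i\bigl(\rho_{i-1}(w)-\rho_i(w)\bigr)-\inv(w)=\gamma(w).\qedhere
\]
\end{proof}

\subsection{A $q$-identity}

Let $R_r(t)$ denote the right side of \eqref{eq:words}, and put $R_{-1}=0$.

\begin{lemma}\label{lem:identity}
The polynomial $R_r(t)$ equals \eqref{eq:closed}, and
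\[
R_r(1)+R_{r-1}(1)=\binom nr2^{Nr}(2^N-1)^m.
\]
\end{lemma}

\begin{proof}
Write $\langle x\rangle_s=\prod_{j=0}^{s-1}(1-xq^{-j})$. In independent variables
$q,x_1,\ldots,x_N$, put $\Phi_{-1}=0$ and
\[
\Phi_r=\sum_{w\in\CW_r}q^{-\inv(w)}\prod_{c:\,w_c\leq N}x_{w_c}
\prod_{i=1}^N\langle x_i\rangle_{\rho_i(w)},\qquad
a_s=\qb ns\prod_{i=1}^N\langle x_i\rangle_s.
\]
We claim that
\begin{equation}\label{eq:difference}
\Phi_r-\Phi_{r-1}=\sum_{s=r}^n(-1)^{s-r}q^{\binom{s-r}{2}}\qb sr a_s.
\end{equation}
For $x_i=q^{d_i}$, the right side is a normalization of the series in
\cite[Theorem 5.5]{PR}. Both sides are Laurent polynomials. By Zariski density
it suffices to prove the claim for $q=1/p$ and $x_i=q^{d_i}$, where $p$ is any
prime and $d_1,\ldots,d_N\geq n$ are any integers.

The partition and the bundle description in Lemma~\ref{lem:strata} are valid
over $\F_p$. Let $A$ be uniformly distributed in $\Rep_{\ud}(\F_p)$, and let
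$\kappa=\rk\mult(A)$. Counting the points of the $S_w$ shows that $\Phi_r$ is
the probability that $\kappa\leq r$.

Let $g\colon\F_p^s\to\F_p^n$ be an independent uniform linear map. Given $A$, the
map $\mult(A)g$ is injective with probability $\langle q^\kappa\rangle_s$.
Revealing $g,A_1,\ldots,A_N$ in turn shows that the unconditional probability is
$\prod_{i=0}^N\langle q^{d_i}\rangle_s$. Dividing by $\langle q^s\rangle_s$, we
see that $\qb\kappa s$ has expectation $a_s$. By the $q$-binomial theorem,
\[
\sum_{s\geq r}(-1)^{s-r}q^{\binom{s-r}{2}}\qb sr\qb\kappa s
\]
is $1$ if $\kappa=r$ and $0$ otherwise. Taking expectations proves
\eqref{eq:difference}.

Induction on $r$, using $\qb sr=\qb{s-1}{r}+q^{s-r}\qb{s-1}{r-1}$, now gives
\[
\Phi_r=1+\sum_{s=r+1}^n(-1)^{s-r}q^{\binom{s-r}{2}}\qb{s-1}{r}a_s.
\]
The substitution $q=t^\beta$, $x_i=-t^{\beta d_i-1}$ turns $\langle x_i\rangle_s$
into $V_{s,d_i}(t)$ and $\Phi_r$ into $(-t)^{-m}R_r(t)$. This proves the first
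assertion. At $t=1$, equation \eqref{eq:difference} becomes
\[
(-1)^m\bigl(R_r(1)+R_{r-1}(1)\bigr)
=\sum_{s=r}^n(-1)^{s-r}\binom sr\binom ns2^{Ns}
=\binom nr2^{Nr}(1-2^N)^m.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:homology}}

It suffices to prove the formulas with coefficients in $\F_p$, where $p$ is any
prime if $K=\C$ and $p=2$ if $K=\R$. Indeed, the integral Borel--Moore homology
is finitely generated. If its Betti numbers modulo $p$ do not depend on $p$,
then it is free, and the formulas hold over every field.

We use the Smith inequality in the following form. If a finite $p$-group
$\Gamma$ acts orthogonally on $\Rep_{\ud}$ and preserves a locally closed
semialgebraic set $X$, then
\begin{equation}\label{eq:smith}
b(X)\geq b(X^\Gamma).
\end{equation}
This is the usual inequality \cite[Ch.~III]{Br}, applied to the one-point
compactification of $X$.

Let $C_p\subset K^\times$ be the group of $p$-th roots of unity, and let
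$H\subset K^N$ be the union of the coordinate hyperplanes. Since
$b(K^\times)=2$ and $b(K^N)=1$, the long exact sequence of $H\subset K^N$ gives
$b(H)\geq2^N-1$.

\medskip\noindent\emph{The rank loci.}
The case $r=n$ is trivial for every ordering. So by Theorem~\ref{thm:homotopy}
and \eqref{eq:alexander} we may assume $\ud=\ud'$. Lemma~\ref{lem:strata} and
Poincar\'e duality give
$P_{S_w}=t^{\beta\gamma(w)}\prod_iV_{\rho_i(w),d_i}$. The long exact sequences
of the stratification then give
\begin{equation}\label{eq:upper}
P_{\cSigma^r_{\ud}}(t)\leq R_r(t)\quad\text{coefficientwise, for every $r$.}
\end{equation}

Write $K^{d_i}=K^n\oplus K^{d_i-n}$. Let $\Gamma=C_p^n$ act coordinatewise on
each first summand and trivially on each second summand. The fixed tuples are
those of the form
\[
A_i=\diag(z_{1,i},\ldots,z_{n,i})\oplus A'_i,\qquad A'\in\Rep_{\ud-n}.
\]
We have $\mult(A')=0$, because $\ud-n$ has a zero entry. So $\rk\mult(A)$ is the
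number of $c$ with $(z_{c,1},\ldots,z_{c,N})\notin H$. Hence
$(\Sigma^r_{\ud})^\Gamma$ is a disjoint union of $\binom nr$ relatively open
copies of $(K^\times)^{Nr}\times H^m\times\Rep_{\ud-n}$.

Put $\cSigma^{-1}_{\ud}=\emptyset$. We combine \eqref{eq:upper}, the long exact
sequence of $\cSigma^{r-1}_{\ud}\subset\cSigma^r_{\ud}$, the inequality
\eqref{eq:smith} and the K\"unneth formula:
\[
R_r(1)+R_{r-1}(1)\geq b(\cSigma^r_{\ud})+b(\cSigma^{r-1}_{\ud})
\geq b(\Sigma^r_{\ud})\geq\binom nr2^{Nr}(2^N-1)^m.
\]
By Lemma~\ref{lem:identity} the two ends are equal. So \eqref{eq:upper} is an
equality at $t=1$, and hence in every degree. This proves \eqref{eq:words} and
\eqref{eq:closed}. Taking $r=0$ gives $b(\Sigma^0_{\ud})=(2^N-1)^n$.

\medskip\noindent\emph{The fibers.}
Now let $\ud$ be in arbitrary order. We may take $B=\diag(1_r,0)$. Put
$F=\mult^{-1}(B)$. For $A\in F$, let $\iota_i$ consist of the first $r$ columns
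of $A_{0i}$, and let $\pi_i$ consist of the first $r$ rows of $A_{iN}$. Then
$\pi_i\iota_i=1_r$, and we obtain a map
\[
F\longrightarrow Y=\prod_{i=1}^{N-1}\{(\iota_i,\pi_i):\pi_i\iota_i=1_r\}
=\prod_{i=1}^{N-1}\GL_{d_i}(K)/\GL_{d_i-r}(K).
\]
This map is equivariant for $G=\prod_{0<i<N}\GL_{d_i}(K)$, so it is a fiber
bundle. Its fiber over the standard point consists of the tuples
$(1_r\oplus A'_i)_i$ with $A'\in\Sigma^0_{\ud-r}$.

A loop in $Y$ at the standard point lifts to a path in $G$ from $1$ to an
element of the stabilizer. That element lies in the identity component of the
stabilizer: over $\C$ the stabilizer is connected, and over $\R$ each factor of
the element has positive determinant. So the monodromy on the compactly
supported cohomology of the fiber is trivial. By homogeneity this holds on every
connected component of $Y$.

The manifold $Y$ is an affine space bundle over $\prod_{0<i<N}\St(r,d_i)$. It
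has dimension $\sum_{0<i<N}(2rd_i-r^2)$ over $K$, so
\[
\dim Y+\dim\Rep_{\ud-r}=\dim\Rep_{\ud}-r(d_0+d_N-r).
\]
The Leray spectral sequence with compact supports and Poincar\'e duality on $Y$
now show that $P_F$ is coefficientwise at most the right side of
\eqref{eq:fiber}. At $t=1$ this upper bound equals $2^{r(N-1)}(2^N-1)^m$.

For the lower bound, let $\Gamma=C_p^m$ act on the last $m$ coordinates of each
$K^{d_i}$. This action fixes $B$, since $d_i-m\geq r$. We get
$F^\Gamma=H^m\times F'$, where $F'\subseteq\Rep_{\ud-m}$ is the fiber over a
matrix of rank $r$. Apply the bundle description to $F'$. Since
$\Sigma^0_{\ud-n}=\Rep_{\ud-n}$ is a vector space, $F'$ is a manifold homotopy
equivalent to $\prod_{0<i<N}\St(r,d_i-m)$. So $b(F')=2^{r(N-1)}$, and
\eqref{eq:smith} gives $b(F)\geq2^{r(N-1)}(2^N-1)^m$. The two bounds agree,
which proves \eqref{eq:fiber}. \qed

\end{document}
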